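\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\newcommand{\dA}{\mathcal{A}}
\newcommand{\dB}{\mathcal{B}}
\newcommand{\dC}{\mathcal{C}}
\newcommand{\dF}{\mathcal{F}}
\newcommand{\dI}{\mathcal{I}}
\newcommand{\dS}{\mathcal{S}}
\newcommand{\dT}{\mathcal{T}}
\newcommand{\dU}{\mathcal{U}}
\newcommand{\dW}{\mathcal{W}}
\newcommand{\VC}{\mathrm{VC}}

\title{Uniform Families with Bounded VC-dimension:\\ the Excess over a Star for All $n$ and $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M_d(n)$ be the largest size of a $(d+1)$-uniform family on $n$ elements whose VC-dimension is at most $d$. Frankl and Pach showed in 1984 that $M_d(n)\le\binom nd$, and Ahlswede and Khachatrian showed in 1997 that $M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}$ for $n\ge 2d+2$. For fixed $d$, Yang and Yu recently obtained $M_d(n)\le\binom{n-1}{d}+O_d(n^{d-2})$. When $n$ is linear in $d$, however, the best upper bound has been $\binom nd-1$. We prove that
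\[
M_d(n)\le\binom{n-1}{d}+10^4\binom{n-4}{d-2}
\]
for all $d\ge2$ and all $n\ge 2d+2$. This determines $M_d(n)-\binom{n-1}{d}$ up to an absolute constant factor in the whole range of the problem. We also show that, throughout this range, the Frankl--Pach bound can be lowered by an amount exponential in $d$.
\end{abstract}

\section{Introduction}

By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, if $n\ge 2d+2$ then no intersecting family of $(d+1)$-subsets of $[n]$ is larger than a star, which has $\binom{n-1}{d}$ members. Erd\H{o}s \cite{Er} and Frankl and Pach \cite{FP} asked what happens when the intersection property is relaxed to a bound on the VC-dimension.

A family $\dF\subseteq 2^{[n]}$ \emph{shatters} a set $S$ if $\{F\cap S:F\in\dF\}=2^S$. Its \emph{VC-dimension} $\VC(\dF)$ is the largest size of a set that it shatters. Write
\[
M_d(n):=\max\left\{|\dF|:\ \dF\subseteq\tbinom{[n]}{d+1},\ \VC(\dF)\le d\right\}.
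\]
An intersecting family shatters none of its members, so $M_d(n)\ge\binom{n-1}{d}$. For $n\le 2d+1$ the whole of $\binom{[n]}{d+1}$ has VC-dimension at most $d$, and the case $d=1$ is easy. The problem is therefore to estimate $M_d(n)$ for $d\ge 2$ and $n\ge 2d+2$.

Frankl and Pach \cite{FP} proved that $M_d(n)\le\binom nd$, and conjectured that stars are optimal for large $n$. Ahlswede and Khachatrian \cite{AK} refuted this by showing that
\begin{equation}\label{eq:AK}
M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}\qquad\text{for } d\ge 2 \text{ and } n\ge 2d+2,
\end{equation}
and further families of this size were found by Mubayi and Zhao \cite{MZ}. Wang, Xu, and Zhang \cite{WXZ} proved that \eqref{eq:AK} is tight for $d=2$ and $n\ge7$. For $d\ge3$ it is not: Tran and Xu \cite{TX} and, independently, Zhao and Ge \cite{ZG} added at least $\binom{n-6}{d-3}$ to its right side.

Progress on the upper bound has mostly concerned fixed $d$ and large $n$. Mubayi and Zhao \cite{MZ} saved a logarithmic term when $d$ is a prime power. Chao, Xu, Yip, and Zhang \cite{CXYZ} proved that $M_d(n)\le\binom{n-1}{d}+O_d(n^{d-1-\frac1{4d-2}})$, and Yang and Yu \cite{YY} brought the error term down to $O_d(n^{d-2})$. The proof in \cite{YY} loses a factor $(d+1)!\,(d+1)^{d+1}$ through the sunflower lemma, and other steps of it also lose factors that grow with $d$. As written, it improves on $\binom nd$ only when $n$ is superexponential in $d$. The only improvement we know of that holds for every $n\ge 2d+2$ is the bound $\binom nd-1$ of Ge, Xu, Yip, Zhang, and Zhao \cite{GXYZZ}.

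Our main result removes the dependence on $d$ from the theorem of Yang and Yu.

\begin{thm}\label{thm:main}
For all integers $d\ge2$ and $n\ge 2d+2$,
\[
\binom{n-1}{d}+\binom{n-4}{d-2}\le M_d(n)\le\binom{n-1}{d}+10^4\binom{n-4}{d-2}.
\]
\end{thm}

Thus $M_d(n)=\bigl(1+\Theta(d^2/n^2)\bigr)\binom{n-1}{d}$ with absolute implied constants. Since $\binom{n-4}{d-2}\le\frac dn\binom{n-1}{d-1}$, we also get
\begin{equation}\label{eq:saving}
M_d(n)\le\binom nd-\left(1-\frac{10^4d}{n}\right)\binom{n-1}{d-1}.
\end{equation}
The saving in \eqref{eq:saving} is asymptotically optimal whenever $d=o(n)$. It is a constant fraction of $\binom nd$ when $d/n$ is a small constant. We have not tried to optimize $10^4$, and our method does not give the best constant.

For $n\le 10^4d$, inequality \eqref{eq:saving} saves nothing. Our second result gives a saving that is exponential in $d$ for every $n\ge 2d+2$. The factor $n-2d-1$ in it reflects the equality $M_d(2d+1)=\binom{2d+1}{d}$.

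\begin{thm}\label{thm:second}
For all integers $d\ge2$ and $n\ge 2d+2$,
\[
M_d(n)\le\binom nd-\frac{n-2d-1}{(n-1)(n-d)}\binom{n-1}{d-1}.
\]
\end{thm}

We now fix notation, largely that of \cite{YY}, and outline the proof of Theorem~\ref{thm:main}. Throughout the paper, $d\ge2$, $n\ge 2d+2$, and $\dF\subseteq\binom{[n]}{d+1}$ satisfies $\VC(\dF)\le d$. For a $d$-set $S\subseteq[n]$, let $\deg(S)$ be the number of members of $\dF$ containing $S$. Let $\overline{\partial\dF}$ be the family of $d$-sets of degree $0$. We abbreviate $T\cup\{x\}$ to $Tx$ and $T\cup\{x,y\}$ to $Txy$.

If $A$ is a member of a family $\dA$, an \emph{$\dA$-certificate} of $A$ is a set $B\subseteq A$ such that $A\cap A'\ne B$ for all $A'\in\dA$. Taking $A'=A$ shows that $B\neq A$. Every $F\in\dF$ has an $\dF$-certificate, and we fix one of maximum size, denoted by $c(F)$. Put $\dF_k:=\{F\in\dF:|c(F)|=k\}$ for $0\le k\le d$. We shall split $\dF$ into three parts:
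\begin{itemize}
\item $\dF^1:=\dF_0\cup\dots\cup\dF_{d-2}$, which satisfies $|\dF^1|\le 5570\binom{n}{d-2}$;
\item a family $\dF^2\subseteq\dF_{d-1}$ with $|\dF^2|\le 2500\binom n{d-2}+\frac14|\overline{\partial\dF}|$;
\item the remainder $\dF^3$, which satisfies $|\dF^3|\le\binom{n-1}{d}+9\binom n{d-2}-\frac12|\overline{\partial\dF}|$.
\end{itemize}
Sorting the members by the size of a maximum certificate is an idea of \cite{CXYZ}. Removing a family like $\dF^2$ at the expense of $\overline{\partial\dF}$ is an idea of \cite{YY}. What is new here is that each of the three parts is estimated with no loss depending on $d$.

In Section 2 we bound $\dF^1$, replacing the sunflower lemma by linear algebra on a random subset of $[n]$. In Section 3 we construct $\dF^2$ and bound it by an entropy inequality for unions and intersections. Section 4 treats $\dF^3$ by double counting. In Section 5 we prove both theorems and state two open problems.

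\section{Bounding $\dF^1$ by random restrictions}

Given a family $\dA\subseteq 2^V$ and a set $S\subseteq V$, let $\mathbf v_S\in\mathbb R^{\dA}$ be the indicator vector of $\{A'\in\dA:S\subseteq A'\}$. If $B$ is an $\dA$-certificate of $A$, then
\begin{equation}\label{eq:relation}
\sum_{B\subseteq S\subseteq A}(-1)^{|S|}\mathbf v_S=\mathbf 0 .
\end{equation}
Indeed, the coordinate of the left side at $A'$ is $\sum_{B\subseteq S\subseteq A\cap A'}(-1)^{|S|}$, which vanishes unless $A\cap A'=B$. Our first lemma is a variant of the rank argument of Frankl and Pach \cite{FP}.

\begin{lem}\label{lem:rank}
Let $V$ be a finite set, let $r\ge d-1$, and let $\dA\subseteq\binom Vr$. Suppose that each $A\in\dA$ has an $\dA$-certificate $B_A$, and let
\[
\dB:=\{S:\ |S|\ge d-1\text{ and }B_A\subseteq S\subsetneq A\text{ for some }A\in\dA\}.
\]
Then $|\dA|\le|\dB|+\binom{|V|}{d-2}$.
\end{lem}

\begin{proof}
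The vectors $\mathbf v_A$ with $A\in\dA$ form the standard basis of $\mathbb R^{\dA}$. By \eqref{eq:relation}, each of them is a linear combination of vectors $\mathbf v_S$ with $S\in\dB$ or $|S|\le d-2$. If $|S|=s\le d-2$, then
\[
\sum_{S\subseteq R\subseteq V,\ |R|=d-2}\mathbf v_R=\binom{r-s}{d-2-s}\mathbf v_S,
\]
and the binomial coefficient is nonzero. Hence the vectors $\mathbf v_S$ with $S\in\dB\cup\binom V{d-2}$ span $\mathbb R^{\dA}$.
\end{proof}

Applied to $\dF^1$, this lemma leaves us to count the sets of sizes $d$ and $d-1$ that lie between some $F\in\dF^1$ and $c(F)$. We show that these sets have certificates of their own after a random restriction. The restriction keeps only an exponentially small fraction of them. But it shrinks the term $\binom{|V|}{d-2}$ at the same rate, so only a constant factor is lost.

\begin{lem}\label{lem:F1}
$|\dF^1|\le 5570\binom n{d-2}$.
\end{lem}

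\begin{proof}
For $i\in\{1,2\}$, let $\dA_i$ be the family of $(d+1-i)$-sets $A$ such that $c(F)\subseteq A\subseteq F$ for some $F\in\dF^1$. Lemma~\ref{lem:rank} gives
\begin{equation}\label{eq:F1}
|\dF^1|\le|\dA_1|+|\dA_2|+\binom n{d-2}.
\end{equation}

Fix $i\in\{1,2\}$. For each $A\in\dA_i$, choose $F_A\in\dF^1$ with $c(F_A)\subseteq A\subseteq F_A$. Since $|A|\ge d-1>|c(F_A)|$, the set $A$ is not an $\dF$-certificate of $F_A$. So we may also choose $G_A\in\dF$ with $G_A\cap F_A=A$. The sets $A$, $F_A\setminus A$, $G_A\setminus A$ are pairwise disjoint and have sizes $d+1-i$, $i$, $i$.

Let $\theta,\rho>0$ satisfy $\theta+2\rho=1$. Place each element of $[n]$ independently in one of three sets $V,X,Y$, with probabilities $\theta,\rho,\rho$, respectively. Define
\[
\dA_i^*:=\{A\in\dA_i:\ A\subseteq V,\ F_A\setminus A\subseteq X,\ G_A\setminus A\subseteq Y\}.
\]
Then
\[
\mathbb E|\dA_i^*|=\theta^{d+1-i}\rho^{2i}|\dA_i|\qquad\text{and}\qquad \mathbb E\binom{|V|}{d-2}=\theta^{d-2}\binom n{d-2}.
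\]
For any $A,A'\in\dA_i^*$ we have $F_A\subseteq V\cup X$ and $G_{A'}\subseteq V\cup Y$, while $F_A\cap V=A$ and $G_{A'}\cap V=A'$. Therefore
\[
A\cap A'=F_A\cap G_{A'}\ne c(F_A).
\]
Thus $c(F_A)$ is an $\dA_i^*$-certificate of $A$, and Lemma~\ref{lem:rank} applies to $\dA_i^*$ with $B_A=c(F_A)$.

If $i=2$, the family $\dB$ in that lemma is empty. Taking expectations, we get $\theta^{d-1}\rho^4|\dA_2|\le\theta^{d-2}\binom n{d-2}$. With $\theta=1/5$ and $\rho=2/5$, this gives
\[
|\dA_2|\le\frac{5^5}{2^4}\binom n{d-2}\le 196\binom n{d-2}.
\]
If $i=1$, then $\dB\subseteq\{S\in\dA_2:S\subseteq V\}$. Hence $\theta^d\rho^2|\dA_1|\le\theta^{d-1}|\dA_2|+\theta^{d-2}\binom n{d-2}$. With $\theta=\rho=1/3$, this gives
\[
|\dA_1|\le 27|\dA_2|+81\binom n{d-2}\le 5373\binom n{d-2}.
\]
The lemma now follows from \eqref{eq:F1}.
\end{proof}

\section{Construction of $\dF^2$}

For $T\in c(\dF_{d-1})$, let
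\[
\dS_T:=\left\{S\in\tbinom{[n]}{d}:\ T\subseteq S\subseteq F\text{ for some }F\in c^{-1}(T)\right\}.
\]
We shall choose $\dF^2$ so that the families $\dS_T$ belonging to the remaining certificates are pairwise disjoint. First we record their structure. The next lemma is essentially \cite[Lemma 2.4]{YY}, and we include its short proof.

\begin{lem}\label{lem:link}
Let $T\in c(\dF_{d-1})$ and let $j=|c^{-1}(T)|$.
\begin{itemize}
\item[(i)] Every $S\in\dS_T$ has $\deg(S)\ge2$.
\item[(ii)] We have $j\le3$ and $|\dS_T|\le3$.
\item[(iii)] If $j\ge2$, then at least $j$ sets in $\dS_T$ have degree exactly $2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $L$ be the graph on $[n]\setminus T$ in which $uv$ is an edge when $Tuv\in\dF$. The degree of $u$ in $L$ is $\deg(Tu)$. Let $Txy\in c^{-1}(T)$. Since $T$ is a certificate of $Txy$, every edge of $L$ meets $\{x,y\}$. Since $T$ has maximum size, neither $Tx$ nor $Ty$ is a certificate of $Txy$, so each lies in another member of $\dF$. This proves (i). If $j=1$, then $|\dS_T|=2$ and we are done.

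Suppose $j\ge2$. The edges corresponding to two members of $c^{-1}(T)$ meet, so we may write these members as $Txy$ and $Txz$. Every edge at $y$ meets $\{x,z\}$. By (i), the neighbors of $y$ are therefore exactly $x$ and $z$. Likewise, the neighbors of $z$ are exactly $x$ and $y$. A third member of $c^{-1}(T)$ corresponds to an edge meeting each of $xy$, $xz$, $yz$, so it can only be $Tyz$. In that case the same argument shows that the neighbors of $x$ are exactly $y$ and $z$. As $\dS_T=\{Tx,Ty,Tz\}$, both (ii) and (iii) follow.
\end{proof}

Call two $r$-sets \emph{adjacent} if they have exactly $r-1$ common elements. The following inequality resembles that of Daykin \cite{Da}, except that it counts unions and intersections of adjacent pairs only. For related arguments with entropy and couplings, see the proof of the four functions theorem in \cite{GRST} and the proofs of sumset inequalities in \cite{NNZ}.

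\begin{lem}\label{lem:entropy}
Let $T_1,\dots,T_\ell,T_1',\dots,T_\ell'$ be $2\ell$ distinct $r$-sets such that $T_i$ is adjacent to $T_i'$ for each $i\in[\ell]$. Let $\dU$ consist of the sets $T_i\cup T_j'$, and $\dI$ of the sets $T_i\cap T_j'$, taken over all $i,j\in[\ell]$ for which $T_i$ and $T_j'$ are adjacent. Then $|\dU|\,|\dI|\ge\ell^2$.
\end{lem}

\begin{proof}
We may assume $\ell\ge1$. Call a random pair $(A,B)$ \emph{admissible} if $A$ is uniform on $\{T_1,\dots,T_\ell\}$, $B$ is uniform on $\{T_1',\dots,T_\ell'\}$, and $A,B$ are always adjacent. The pair $(T_i,T_i')$ with $i$ uniform is admissible. By compactness, there is an admissible pair $(A,B)$ whose Shannon entropy $H(A,B)$ is maximum. Put $U=A\cup B$ and $I=A\cap B$.

Sample $I$, and then sample $A^*$ and $B^*$ independently from the conditional distributions of $A$ and of $B$ given $I$. Then $A^*$ and $B^*$ have the same distributions as $A$ and $B$, respectively. They are distinct $r$-sets containing the $(r-1)$-set $I$, so they are adjacent and $A^*\cap B^*=I$. Hence $(A^*,B^*)$ is admissible and determines $I$. By maximality,
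\[
H(A,B)\ge H(A^*,B^*)=H(I)+H(A\mid I)+H(B\mid I)=H(A,I)+H(B,I)-H(I).
\]
Two distinct $r$-subsets of the $(r+1)$-set $U$ are adjacent and have union $U$. So resampling given $U$ yields, in the same way,
\[
H(A,B)\ge H(A,U)+H(B,U)-H(U).
\]

On the other hand, $B=I\cup(U\setminus A)$ is determined by $A$, $I$ and $U$. Therefore
\[
H(A,B)\le H(A)+H(I\mid A)+H(U\mid A)=H(A,I)+H(A,U)-H(A),
\]
and by symmetry
\[
H(A,B)\le H(B,I)+H(B,U)-H(B).
\]
Comparing the sum of the two lower bounds with the sum of the two upper bounds, we obtain
\[
2\log\ell=H(A)+H(B)\le H(U)+H(I)\le\log|\dU|+\log|\dI|.\qedhere
\]
\end{proof}

Say that distinct sets $T,T'\in c(\dF_{d-1})$ \emph{clash} if $\dS_T\cap\dS_{T'}\ne\emptyset$. Let $\{T_1,T_1'\},\dots,\{T_m,T_m'\}$ be a maximal collection of clashing pairs in which all $2m$ sets are distinct, and define
\[
\dF^2:=\bigcup_{i\in[m]}\bigl(c^{-1}(T_i)\cup c^{-1}(T_i')\bigr).
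\]
Yang and Yu \cite[Lemma 2.5]{YY} observed that clashing pairs with a common intersection force $d$-sets of degree $0$. One such $d$-set can arise from $\binom d2$ different intersections, so a direct count loses a factor of order $d^2$. Lemma~\ref{lem:entropy} avoids this loss.

\begin{lem}\label{lem:F2}
$|\dF^2|\le 2500\binom n{d-2}+\frac14|\overline{\partial\dF}|$.
\end{lem}

\begin{proof}
For $i\in[m]$, choose $S_i\in\dS_{T_i}\cap\dS_{T_i'}$, and choose $F_i\in c^{-1}(T_i)$ and $F_i'\in c^{-1}(T_i')$ containing $S_i$. Put $P_i=F_i\setminus T_i$ and $P_i'=F_i'\setminus T_i'$. Each of these $2$-sets has one element inside $S_i$ and one outside. The two inside elements differ because $T_i\ne T_i'$. The two outside elements differ because $F_i\ne F_i'$. Hence $P_i\cap P_i'=\emptyset$.

Color the elements of $[n]$ red or blue, independently and uniformly. With probability $1/8$, one of $P_i,P_i'$ is entirely red and the other is entirely blue. Fix a coloring for which this happens for $\ell\ge m/8$ indices. After relabeling, we may assume that $P_i$ is red and $P_i'$ is blue for all $i\in[\ell]$. In particular, $P_i\cap P_j'=\emptyset$ for all $i,j\in[\ell]$.

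Let $\dU$ and $\dI$ be the families in Lemma~\ref{lem:entropy} for these $\ell$ pairs, with $r=d-1$. Clearly $|\dI|\le\binom n{d-2}$. We claim that $|\dU|\le|\overline{\partial\dF}|+4\ell$. Suppose that $U=T_i\cup T_j'\in\dU$ lies in some $G\in\dF$. Since $G\supseteq T_i$ and $G\cap F_i\ne T_i$, the set $G$ meets $P_i$. Similarly, $G$ meets $P_j'$. These two sets are disjoint and $|G\setminus U|=1$, so $U$ meets at least one of them. Thus $U=T_ix$ with $x\in P_i$, or $U=T_j'x$ with $x\in P_j'$. There are at most $4\ell$ sets of these forms, which proves the claim.

Write $E=\binom n{d-2}$ and $z=|\overline{\partial\dF}|$. Lemma~\ref{lem:entropy} gives $\ell^2\le E(z+4\ell)$, and so $\ell\le 4E+\sqrt{Ez}$. By Lemma~\ref{lem:link}(ii) and the AM--GM inequality,
\[
|\dF^2|\le 6m\le48\ell\le192E+48\sqrt{Ez}\le192E+2304E+\frac z4\le 2500E+\frac z4 .\qedhere
\]
\end{proof}

\section{Charging $\dF^3$ to non-members}

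Let $\dF^3:=\dF\setminus(\dF^1\cup\dF^2)$ and $\dT:=c(\dF_{d-1}\setminus\dF^2)$. Then $\dF^3$ is the disjoint union of $\dF_d$ and the families $c^{-1}(T)$ with $T\in\dT$. By the maximality of the collection defining $\dF^2$, the families $\dS_T$ with $T\in\dT$ are pairwise disjoint.

We count the pairs consisting of a $d$-set and a $(d+1)$-superset that is not in $\dF$. Up to a small error, each member of $\dF^3$ accounts for $n-d-1$ such pairs. For $\dF_d$ alone, this count gives the known bound $|\dF_d|\le\binom{n-1}{d}$; see \cite{Bo,CXYZ}.

\begin{lem}\label{lem:F3}
$|\dF^3|\le\binom{n-1}{d}+9\binom n{d-2}-\frac12|\overline{\partial\dF}|$.
\end{lem}

\begin{proof}
Let $N=n-d-1$. For a $d$-set $S$, let $e(S)=N+1-\deg(S)\ge 0$ be the number of $(d+1)$-supersets of $S$ that are not in $\dF$. Then
\begin{equation}\label{eq:upper}
\sum_{S\in\binom{[n]}d}e(S)=(d+1)\left(\binom n{d+1}-|\dF|\right)\le n\binom{n-1}{d}-(d+1)|\dF^3|.
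\end{equation}

Let $\dW$ be the family of $d$-sets of degree exactly $2$. For $T\in\dT$, let $w(T)$ be the number of sets in $\dW$ containing $T$, so that $\sum_{T\in\dT}w(T)\le d|\dW|$. We claim that
\begin{equation}\label{eq:local}
\sum_{S\in\dS_T}e(S)\ge N|c^{-1}(T)|-w(T)-3\qquad\text{for every }T\in\dT.
\end{equation}
Let $j=|c^{-1}(T)|$. If $j\ge2$, then by Lemma~\ref{lem:link} the left side is at least $j(N-1)\ge jN-3$. Now suppose $c^{-1}(T)=\{Txy\}$, and consider the $N$ elements $u\notin Txy$. If both $Txu$ and $Tyu$ belong to $\dF$, then $Tu\in\dW$, because every member of $\dF$ containing $T$ meets $\{x,y\}$. This happens for at most $w(T)$ elements $u$. Every other $u$ contributes at least $1$ to $e(Tx)+e(Ty)$. This proves \eqref{eq:local}.

We now bound the sum in \eqref{eq:upper} from below, using four classes of $d$-sets.
\begin{itemize}
\item The sets in $\overline{\partial\dF}$ have degree $0$. They contribute at least $N|\overline{\partial\dF}|$.
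\item For $F\in\dF_d$, the only member of $\dF$ containing $c(F)$ is $F$. So the sets $c(F)$ with $F\in\dF_d$ are distinct and have degree $1$. They contribute $N|\dF_d|$.
\item The sets in $\dS:=\bigcup_{T\in\dT}\dS_T$ have degree at least $2$ by Lemma~\ref{lem:link}(i). Since the union is disjoint, \eqref{eq:local} shows that they contribute at least $N|\dF^3\setminus\dF_d|-d|\dW|-3|\dT|$.
\item Each set in $\dW\setminus\dS$ contributes $N-1\ge d$. As $|\dS|\le3|\dT|$, these sets contribute at least $d|\dW|-3d|\dT|$.
\end{itemize}
The four classes are pairwise disjoint. Hence
\[
\sum_{S\in\binom{[n]}d}e(S)\ge N|\overline{\partial\dF}|+N|\dF^3|-3(d+1)|\dT|.
\]
Combining this with \eqref{eq:upper} and using $N+d+1=n$, we get
\[
n|\dF^3|\le n\binom{n-1}{d}+3(d+1)|\dT|-N|\overline{\partial\dF}|.
\]
Finally, $N\ge n/2$ and
\[
(d+1)|\dT|\le(d+1)\binom n{d-1}=\frac{d+1}{d-1}(n-d+2)\binom n{d-2}\le3n\binom n{d-2}.
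\]
Dividing by $n$ completes the proof.
\end{proof}

\section{Conclusion}

We first combine the three estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is \eqref{eq:AK}. By Lemmas~\ref{lem:F1}, \ref{lem:F2} and \ref{lem:F3},
\begin{equation}\label{eq:total}
|\dF|=|\dF^1|+|\dF^2|+|\dF^3|\le\binom{n-1}{d}+8100\binom n{d-2}-\frac14|\overline{\partial\dF}|.
\end{equation}
Suppose $n\ge100d$. At most a $4d/n\le0.04$ fraction of the $(d-2)$-subsets of $[n]$ meet $[4]$, so $\binom{n-4}{d-2}\ge0.96\binom n{d-2}$. The upper bound then follows from \eqref{eq:total}.

Suppose instead that $2d+2\le n<100d$. By the Frankl--Pach bound $|\dF|\le\binom nd$,
\[
|\dF|-\binom{n-1}{d}\le\binom{n-1}{d-1}=\frac{(n-1)(n-2)(n-3)}{(d-1)(n-d)(n-d-1)}\binom{n-4}{d-2}.
\]
Since $n-d-1\ge n/2$, the fraction is at most $4n/(d-1)\le800$.
\end{proof}

Rearranging \eqref{eq:total} gives an analogue of \cite[Corollary 4.2]{YY} with absolute constants.

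\begin{corollary}
Let $d\ge2$ and $n\ge2d+2$. If $\dF\subseteq\binom{[n]}{d+1}$ and $\VC(\dF)\le d$, then
\[
|\overline{\partial\dF}|\le4\left(\binom{n-1}{d}-|\dF|+8100\binom n{d-2}\right).
\]
\end{corollary}

For Theorem~\ref{thm:second} we delete two well-chosen elements from every member of $\dF$, which leaves a family on three consecutive levels. Bounds for families on consecutive levels are known (see \cite{FHR}), and we prove the case that we need.

\begin{lem}\label{lem:three}
Let $\dA\subseteq2^V$ satisfy $\VC(\dA)\le d$, and suppose that every member of $\dA$ has size $d-1$, $d$ or $d+1$. Then $|\dA|\le\binom{|V|}{d}+\binom{|V|}{d-1}+\binom{|V|}{d-2}$.
\end{lem}

\begin{proof}
When $\dA$ is ordered by size, the vectors $\mathbf v_A$ with $A\in\dA$ form a triangular matrix with unit diagonal, so they span $\mathbb R^{\dA}$. Each member of size $d+1$ has an $\dA$-certificate. Hence, by \eqref{eq:relation}, the vectors $\mathbf v_S$ with $|S|\le d$ span $\mathbb R^{\dA}$.

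Let $|S|=s\le d-3$, and write
\[
(t+s-d+1)(t+s-d)(t+s-d-1)=\sum_{i=0}^3a_i\binom ti .
\]
Setting $t=0$ shows that $a_0\ne0$. The polynomial vanishes at $t=|A\setminus S|$ whenever $S\subseteq A\in\dA$. Therefore
\[
\sum_{i=0}^3a_i\sum_{S\subseteq S'\subseteq V,\ |S'|=s+i}\mathbf v_{S'}=\mathbf 0,
\]
which expresses $\mathbf v_S$ through vectors $\mathbf v_{S'}$ with $s<|S'|\le d$. By downward induction on $s$, the vectors $\mathbf v_S$ with $d-2\le|S|\le d$ span $\mathbb R^{\dA}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
For distinct $i,j\in[n]$, let $\dC_{ij}$ be the family of $d$-sets $S\subseteq[n]\setminus\{i,j\}$ with $Si,Sj\in\dF$. Let $\dA_{ij}=\{F\setminus\{i,j\}:F\in\dF\}$. Two distinct members of $\dF$ give the same member of $\dA_{ij}$ exactly when they are $Si$ and $Sj$ for some $S\in\dC_{ij}$. Hence $|\dF|=|\dA_{ij}|+|\dC_{ij}|$. Applying Lemma~\ref{lem:three} to $\dA_{ij}$ and using $\binom nd=\binom{n-2}{d}+2\binom{n-2}{d-1}+\binom{n-2}{d-2}$, we obtain
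\begin{equation}\label{eq:pair}
|\dF|\le\binom nd-\binom{n-2}{d-1}+|\dC_{ij}|.
\end{equation}

Let $J$ be the adjacency matrix of the Johnson graph, whose vertex set is $\binom{[n]}{d+1}$ and whose edges join adjacent sets. This graph is regular of degree $\lambda_0=(d+1)(n-d-1)$, and its second largest eigenvalue is $\lambda_1=\lambda_0-n=d(n-d)-2d-1>0$; see \cite{BH}. Let $\mathbf f$ be the indicator vector of $\dF$, and let $\mu=|\dF|/\binom n{d+1}$. The projection of $\mathbf f$ onto the constant vectors has squared norm $\mu|\dF|$. Summing over ordered pairs $(i,j)$, we therefore get
\[
\sum_{i\ne j}|\dC_{ij}|=\mathbf f^{\top}J\mathbf f\le\lambda_0\mu|\dF|+\lambda_1(1-\mu)|\dF|=(\lambda_1+n\mu)|\dF|.
\]
The Frankl--Pach bound gives $|\dF|\le\binom nd$ and $\mu\le\frac{d+1}{n-d}$. Thus
\[
\sum_{i\ne j}|\dC_{ij}|\le\left(\lambda_1+\frac{n(d+1)}{n-d}\right)\binom nd=\left(d(n-d)-\frac{d(n-2d-1)}{n-d}\right)\binom nd .
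\]
Dividing by $n(n-1)$, we find a pair $(i,j)$ with
\[
|\dC_{ij}|\le\binom{n-2}{d-1}-\frac{n-2d-1}{(n-1)(n-d)}\binom{n-1}{d-1}.
\]
Substituting this into \eqref{eq:pair} proves the theorem.
\end{proof}

Theorem~\ref{thm:main} leaves the constant in front of $\binom{n-4}{d-2}$ undetermined. By \cite{TX,ZG}, one cannot replace $10^4$ by $1$. However, the constructions there exceed \eqref{eq:AK} by only $O\bigl(\frac dn\binom{n-4}{d-2}\bigr)$. This suggests the following statement, which we have not been able to prove.

\begin{conjecture}
There is an absolute constant $C$ such that, for all $d\ge2$ and $n\ge2d+2$,
\[
M_d(n)\le\binom{n-1}{d}+\left(1+\frac{Cd}{n}\right)\binom{n-4}{d-2}.
\]
\end{conjecture}

When $d/n$ tends to a constant $p$ with $0<p<10^{-4}$, inequality \eqref{eq:saving} improves the Frankl--Pach bound by a constant factor. For $p$ close to $1/2$ we have only Theorem~\ref{thm:second}, which saves a fraction of order $1/n$.

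\begin{question}
Is it true that $\displaystyle\limsup_{n\to\infty}M_{\lfloor pn\rfloor}(n)\Big/\binom{n}{\lfloor pn\rfloor}<1$ for every fixed $p$ with $0<p<1/2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{EKR} P. Erd\H{o}s, C. Ko, and R. Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

\bibitem{Er} P. Erd\H{o}s. On some problems in graph theory, combinatorial analysis and combinatorial number theory. In \emph{Graph Theory and Combinatorics (Cambridge, 1983)}, pages 1--17. Academic Press, 1984.

\bibitem{FP} P. Frankl and J. Pach. On disjointly representable sets. \emph{Combinatorica}, 4:39--45, 1984.

\bibitem{AK} R. Ahlswede and L. H. Khachatrian. Counterexample to the Frankl--Pach conjecture for uniform, dense families. \emph{Combinatorica}, 17:299--301, 1997.

\bibitem{MZ} D. Mubayi and Y. Zhao. On the VC-dimension of uniform hypergraphs. \emph{J. Algebraic Combin.}, 25:101--110, 2007.

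\bibitem{WXZ} J. Wang, Z. Xu, and S. Zhang. Largest $3$-uniform set systems with VC-dimension $2$. arXiv:2505.07756, 2025.

\bibitem{TX} T. Tran and Z. Xu. Beating the Ahlswede--Khachatrian bound for the Erd\H{o}s--Frankl--Pach problem. arXiv:2606.23469, 2026.

\bibitem{ZG} X. Zhao and G. Ge. Recursive lifting beyond the Ahlswede--Khachatrian construction. arXiv:2607.04858, 2026.

\bibitem{CXYZ} T.-W. Chao, Z. Xu, C. H. Yip, and S. Zhang. Uniform set systems with small VC-dimension. \emph{Int. Math. Res. Not.}, 2025(17):rnaf269, 2025.

\bibitem{YY} T. Yang and X. Yu. Maxmum size of a uniform family with bounded VC-dimension. arXiv:2508.14334, 2025.

\bibitem{GXYZZ} G. Ge, Z. Xu, C. H. Yip, S. Zhang, and X. Zhao. The Frankl--Pach upper bound is not tight for any uniformity. \emph{J. Combin. Theory Ser. A}, 217:106078, 2026.

\bibitem{Da} D. E. Daykin. A lattice is distributive iff $|A||B|\le|A\vee B||A\wedge B|$. \emph{Nanta Math.}, 10:58--60, 1977.

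\bibitem{GRST} N. Gozlan, C. Roberto, P.-M. Samson, and P. Tetali. Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality. arXiv:1905.04038, 2019.

\bibitem{NNZ} C. Nair, A. Namayandeh, and Z. Zhu. From an entropic inequality for sums in abelian groups to the theorems of Ruzsa and Pl\"unnecke. arXiv:2610.11614, 2026.

\bibitem{Bo} B. Bollob\'as. On generalized graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 16:447--452, 1965.

\bibitem{FHR} K. Friedl, G. Heged\H{u}s, and L. R\'onyai. Gr\"obner bases for complete $\ell$-wide families. \emph{Publ. Math. Debrecen}, 70:271--290, 2007.

\bibitem{BH} A. E. Brouwer and W. H. Haemers. \emph{Spectra of Graphs}. Springer, 2012.

\end{thebibliography}

\end{document}
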